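# Black hole minimum mass and the self-energy of screened hair in shift-symmetric theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear coupling $\alpha\phi\mathcal G$ to the Gauss-Bonnet invariant gives black holes a scalar charge and a minimum mass. We add the interactions $\sigma X\Box\phi+\kappa X^2$, with any $\sigma\le-4\alpha$ and $\kappa\le0$, and treat the full static field equations analytically. We prove that there is exactly one black hole for each horizon radius above $(384\alpha^3/|\sigma|)^{1/4}$ and none otherwise. We also derive the mass-charge relation, with an error bound that is uniform in the couplings. For a strong cubic interaction the minimum mass is set by the self-energy of the hair rather than by horizon regularity, and is asymptotic to $2.16\,\alpha^{5/8}|\sigma|^{-1/8}$.

## 1. Introduction

Gravitational-wave observations can test whether black holes carry new fundamental fields. Shift-symmetric scalars are natural targets, because the symmetry keeps them massless. They obey a no-hair theorem [1], which a linear coupling to the Gauss-Bonnet (GB) invariant evades [2]. As in the dilatonic theory [3], the resulting black holes have a minimum mass, and their scalar charge is fixed by the horizon [4, 5].

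Thaalba, Antoniou and Sotiriou [6] asked how further shift-symmetric interactions change these properties. They derived local conditions at the horizon and built solutions perturbatively and numerically. For couplings of order one in horizon units, they found a moderate shift of the minimum mass, and changes to the charge only near that mass.

A much stronger cubic Galileon interaction relaxes the horizon condition [7]. Ref. [8] showed numerically that it permits far smaller black holes, but did not determine how their minimum mass depends on the couplings. Related work has considered kinetic screening [9], hyperbolicity bounds for other GB couplings [10], and new branches produced by scalar potentials [11, 12].

Here we solve the static problem for a two-parameter family of interactions with the screening signs. We classify the black holes and show that their mass $M$ and charge $Q$ obey
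$$M\simeq \frac{2\alpha}{Q}+\mathcal E(Q),$$
where $\mathcal E$ is the flat-space self-energy of a screened point charge. Shrinking the horizon lowers the first term and raises the second. This competition determines the minimum mass.

Sec. 2 introduces the theories. In Sec. 3 we set up the equations and obtain a minimum size for a general class of Horndeski theories. Sec. 4 establishes the classification, Sec. 5 gives the mass and charge, and Sec. 6 concludes. The appendices contain the equations of motion and the uniform estimates.

## 2. Theoretical background

### 2.1 Shift-symmetric Horndeski gravity

With $X=-\frac12(\nabla\phi)^2$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, the Lagrangian is
$$\mathcal L=G_2-G_3\Box\phi+G_4R+G_{4X}[(\Box\phi)^2-\phi_{\mu\nu}^2]+G_5G^{\mu\nu}\phi_{\mu\nu}-\tfrac16G_{5X}[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}^2+2\phi_{\mu\nu}^3].\tag{1}$$
We take
$$G_2=X+\dots,\quad G_3=-\sigma X+\dots,\quad G_4=\tfrac12+\gamma X+\dots,\quad G_5=-4\alpha\ln|X|+\zeta X+\dots,\tag{2}$$
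where the dots are arbitrary smooth functions of order $X^2$. The logarithm is equivalent to $\alpha\phi\mathcal G$ [13]. Reversing the sign of $\phi$ if necessary, we set $\alpha>0$. We use geometric units.

### 2.2 Our model

Our global results concern
$$\mathcal L=\frac R2+X+\alpha\phi\mathcal G+\sigma X\Box\phi+\kappa X^2,\qquad \sigma\le-4\alpha,\quad\kappa\le0.\tag{3}$$
This is the action of [6] with $\gamma=0$. For $\kappa=0$ it is the two-scale model of [8]. We define
$$r_*=\left(\frac{384\alpha^3}{|\sigma|}\right)^{1/4},\qquad \lambda=\frac{4\alpha}{|\sigma|}\le1.\tag{4}$$

Throughout, $C$ denotes a positive numerical constant, independent of the couplings and of the black hole. We write $f_1\asymp f_2$ if $C^{-1}\le f_1/f_2\le C$.

## 3. Spherically symmetric setup

### 3.1 Shift-symmetric current

We write the metric as $-a^2dt^2+ds^2+r^2d\Omega^2$, where $s$ is proper distance from the horizon. Dots denote $d/ds$, and $w=\dot r$, $p=\dot\phi$. The reduced Lagrangian (Appendix A) is $L=aU+\dot aV$, with
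$$\begin{aligned}U&=1+w^2-\tfrac12r^2p^2+\gamma p^2(w^2-1)-\tfrac23\sigma rwp^3+O(p^4),\\ V&=2rw+8\alpha p(1-w^2)+2\gamma rwp^2-\tfrac13\sigma r^2p^3+\zeta p^3(\tfrac13-w^2)+O(wp^4,p^5).\end{aligned}\tag{5}$$
In model (3) the only remainder is $\frac14\kappa r^2p^4$, in $U$.

With subscripts for partial derivatives and $\Pi=L_w$, the field equations are
$$\dot V=U,\qquad\dot\Pi=L_r,\qquad L_p=\text{const},\qquad w\Pi+pL_p=aU.\tag{6}$$
The last is the radial constraint, which the others preserve. The equations can be solved for $\ddot a,\dot w,\dot p$ wherever the determinant
$$\mathcal D=a^{-1}\left(2V_wV_pL_{wp}-V_w^2L_{pp}-V_p^2L_{ww}\right)\tag{7}$$
is nonzero.

By a *black hole* we mean a smooth solution on $s\ge0$ with the following properties.

- The horizon is smooth and non-degenerate: $a$ is odd in $s$, $r$ and $\phi$ are even, $r(0)=r_h>0$, and the surface gravity is $\kappa_h=\dot a(0)>0$.
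- The exterior is asymptotically flat: $a,w>0$ for $s>0$, while $a,w\to1$ and $\dot a,p=O(r^{-2})$ at infinity.
- The radial equations are nowhere degenerate: $\mathcal D\ne0$ for $s\ge0$.

The last requirement extends condition II of [6] to the exterior. Since $\mathcal D\sim4r^4$ at infinity, it implies $\mathcal D>0$.

The ADM mass is defined by $w^2=1-2M/r+\dots$, and the charge by $Q=-\lim r^2p$. Evaluating $L_p$ at both ends recovers the known relation [4, 5]
$$Q=L_p=8\alpha\kappa_h.\tag{8}$$

### 3.2 Decoupling limit

Consider first a point charge $Q$ in flat space, in model (3). Its field strength $y=-p$ is the positive root of
$$r^2y+2|\sigma|ry^2+|\kappa|r^2y^3=Q.\tag{9}$$
Its self-energy is
$$\mathcal E(Q)=\frac12\int_0^\infty e_0\,dr,\qquad e_0=\tfrac12r^2y^2+\tfrac23|\sigma|ry^3+\tfrac14|\kappa|r^2y^4.\tag{10}$$
That screening makes this finite is well known; see, e.g., [14].

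For $\kappa=0$, set $y=r\hat y/(2|\sigma|)$ and integrate by parts. This gives $\mathcal E=\frac{(2|\sigma|Q)^{5/3}}{40\sigma^2}\int_0^\infty(\hat y+\hat y^2)^{-2/3}d\hat y$. For $\sigma=0$ one finds similarly $\mathcal E=\frac16Q^{3/2}\int_0^\infty(y+|\kappa|y^3)^{-1/2}dy$. The two cases are therefore
$$\begin{aligned}\mathcal E_\sigma&=c_\sigma Q^{5/3}|\sigma|^{-1/3},& c_\sigma&=\frac{\Gamma(1/3)^2}{10\cdot2^{1/3}\,\Gamma(2/3)}\simeq0.4207,\\ \mathcal E_\kappa&=c_\kappa Q^{3/2}|\kappa|^{-1/4},& c_\kappa&=\frac{\Gamma(1/4)^2}{12\sqrt\pi}\simeq0.6180.\end{aligned}\tag{11}$$

In general $Qy/4\le e_0\le Qy/2$. Dropping either interaction increases $y$, and $y\asymp Q/r^2$ beyond the larger of $(|\sigma|Q)^{1/3}$ and $(|\kappa|Q^2)^{1/4}$. Hence
$$\mathcal E\asymp\min(\mathcal E_\sigma,\mathcal E_\kappa).\tag{12}$$
By dominated convergence, $\mathcal E$ is asymptotic to the smaller of the two when their ratio tends to zero or infinity. Also, $\mathcal E(Q)\le\mathcal E(tQ)\le t^4\mathcal E(Q)$ for $t\ge1$.

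### 3.3 Existence conditions

In this subsection the theory is any of the form (2). Expand $a=\kappa_h(s+a_3s^3/6+\dots)$, $w=w_1s+\dots$ and $p=p_1s+\dots$, and put $\eta_h=-8\alpha p_1$. The first three equations in (6) give
$$\begin{gathered}2r_hw_1=1+\eta_h,\qquad a_3=-(1+\eta_h)^2/r_h^2-2\gamma p_1^2,\\ 4\alpha a_3-8\alpha w_1^2+(4\gamma r_hw_1-r_h^2-2\gamma)p_1+(\zeta-\sigma r_h^2)p_1^2=0.\end{gathered}\tag{13}$$
Eliminating $w_1$ and $a_3$,
$$(1+\eta_h)^2-\rho\eta_h+\beta\eta_h^2=0,\qquad\rho=\frac{r_h^4}{48\alpha^2},\quad\beta=\frac{(24\alpha\gamma-\zeta)r_h^2+\sigma r_h^4}{384\alpha^3}.\tag{14}$$
For $\zeta=0$ this is equivalent to the quadratic of [6].

At the horizon, (7) equals $\mathcal D_h=192\alpha^2[\rho-2(1+\eta_h)-2\beta\eta_h]$. Using (14),
$$\eta_h\mathcal D_h=192\alpha^2[2(1+\eta_h)-\rho\eta_h].\tag{15}$$
Now $w_1\ge0$ requires $\eta_h\ge-1$, and $\eta_h=0$ is not a root. If $-1\le\eta_h<0$, then (15) gives $\mathcal D_h<0$. Hence $\eta_h>0$.

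Let $t=\eta_h^{-1}+1-\rho/2$. By (15), $t>\max(0,1-\rho/2)$, and by (14), $t^2=(1-\rho/2)^2-1-\beta$. Every black hole therefore satisfies
$$384\alpha^3+(24\alpha\gamma-\zeta)r_h^2+\sigma r_h^4<\frac{\left[\max(r_h^4-96\alpha^2,\,0)\right]^2}{24\alpha}.\tag{16}$$

For $r_h^4\ge96\alpha^2$ this is the usual discriminant condition. For smaller horizons it is stronger, and it always fails as $r_h\to0$. Thus **every theory of the form (2) has a minimum black hole size**, even when the discriminant is positive for all $r_h$.

In model (3), eq. (16) reduces to $r_h>r_*$. The value $r_h=r_*$ lies on the curve excluded by condition II of [6].

## 4. Non-perturbative treatment

We now show that, in model (3), **each $r_h>r_*$ corresponds to exactly one black hole**, up to a shift of $\phi$.

### 4.1 The radial system

Define
$$\begin{gathered}x=-8\alpha p,\quad\chi=x/r,\quad\tau=\chi w,\quad g=1+\tau,\quad f=1-w^2,\\ q=\tfrac34(r/r_*)^4,\quad\nu=q\chi^2,\quad N=f+\nu,\quad n=N/g,\quad z=\nu/g,\\ b=r\dot a/a,\quad\eta=b\chi,\quad Y=1+\eta,\quad J=\kappa_h/a,\\ k=\frac{|\kappa|x^2}{32\alpha|\sigma|},\quad\lambda_j=\lambda+jk,\quad S=(1+\lambda_1)z,\quad T=(3-\lambda_3)z.\end{gathered}\tag{17}$$
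The constraint and the current become
$$bF=E,\qquad F=2wg-\chi N,\qquad E=f+\lambda_3\nu+2\nu\tau,\tag{18}$$
$$rJ=bN+2\lambda_2q\chi+2\nu w.\tag{19}$$
The remaining equations (Appendix A) give
$$2r\dot w=n(1+\dot x)-S,\qquad\Delta\,(1+\dot x)=\mathcal R,\tag{20}$$
where
$$\Delta=2q(\lambda_6+\eta+2\tau)-\tfrac32n^2Y+nT,\tag{21}$$
$$\mathcal R=2q\left[(1-\lambda_2-2\tau)(\eta+2\tau)+\lambda_6+3\tau^2\right]+nS(\tau-\eta)+\tfrac12ST.\tag{22}$$
Here $\mathcal D=256\alpha^2g^2\Delta$. Together with $\dot r=w$, these equations form an analytic autonomous system for $(r,w,x)$ on
$$\Omega=\{r>r_*,\ x>0,\ 0<w<1,\ F>0,\ \Delta>0\}.$$

### 4.2 The near-horizon solution

For $r_h>r_*$ we have $\beta<-1$. Eq. (14) then has exactly one positive root, and $\Delta>0$ there.

Set $u=\chi^2$ and $\hat w=w/\chi$. The constraint reads $2g\eta\hat w=\eta N+E$. It determines $\hat w$ as an analytic function of $(r,u,\eta)$ near $(r_h,0,\eta_h)$. The quantities $\dot x$ and $r^2\ddot a/a$ are then analytic too, and
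$$u\frac{dr}{du}=\frac{ur\hat w}{2(\dot x-\tau)},\qquad u\frac{d\eta}{du}=\frac{u\,r^2\ddot a/a+\eta(\dot x-\eta)}{2(\dot x-\tau)}.\tag{23}$$

At $u=0$, the second equation in (20) is
$$2q[\lambda(\eta+\dot x)+\eta\dot x]=\tfrac32(1+\eta)(1+\dot x).$$
This is symmetric in $\eta$ and $\dot x$, so $\partial\dot x/\partial\eta=-1$ at $\dot x=\eta=\eta_h$. The right side of (23) therefore vanishes at the horizon, and its Jacobian in $(r,\eta)$ has eigenvalues $0$ and $-1$.

The Briot-Bouquet theorem [15] states that such a system has a unique analytic solution through the singular point whenever no eigenvalue is a positive integer. Its series converges locally uniformly in the parameter $r_h$. Since $ds/d\chi=r/(\dot x-\tau)$ is even in $\chi$, the fields have the parities required of a smooth horizon.

Any other smooth solution differs from this one by some $D=O(u)$. The linearised equation gives $|D(u)|\le\text{const}\,|D(u_0)|$ for $0<u_0<u$, and $u_0\to0$ gives $D=0$. The solution is thus unique. It lies in $\Omega$ for small $s>0$.

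### 4.3 Absence of exterior singularities

We need four algebraic facts. They hold whenever $r>r_*$, $x>0$, $0<w\le1$ and $F>0$. Write $\theta=n\chi^2$. Then $\chi F=g(2\tau-\theta)$, so
$$\theta<2\tau,\qquad nz=q\theta/g<2q\tau/g.\tag{24}$$

**(a) The gradient is bounded.** We have $\frac34\chi^3<q\chi^3<2wg\le2(1+\chi)$. Hence $\chi<2$, $g<3$ and $q\chi^3<6w$.

**(b) The quantity $\Lambda=2q-\frac32n^2$ is positive.** Let $\xi=r^2/r_*^2>1$ and suppose $n\ge\xi$. Then $F>0$ gives $\xi\chi<2w$, so
$$N-\xi g=1-\xi+(\tfrac12\xi\chi-w)(\tfrac32\xi\chi+w)<0.$$
This contradicts $n\ge\xi$.

**(c) The surface $\Delta=0$ repels solutions.** Put $\omega=1-\lambda_6-2\tau$, so that $\Delta=\Lambda Y-2q\omega+nT$. On $\Delta=0$, (b) gives $2q\omega>nT$.

If $\lambda_3\ge3$, then (24) would imply $2q\omega-nT<2q(\lambda_3-\lambda_6-2)<0$. Thus $T>0$ and $\omega>0$. It follows that $\lambda_6<1$, $\tau<\frac12$ and $T\ge S$. The coefficient of $\eta$ in (22) is at least $2q\omega-nS>0$, and the other terms are positive. So $\mathcal R>0$.

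By (20), the part of $r\,d/ds$ proportional to $1+\dot x$ is $\chi^{-1}\delta$, where $\delta=x\partial_x+\frac12n\chi\partial_w$. Direct differentiation gives
$$\begin{gathered}\delta\tau=\tau+\theta/2,\qquad g\,\delta n=\Lambda\chi^2-n(2\tau-\theta),\\ \delta E=2\lambda_6\nu+6\nu\tau+\nu\theta-n\tau,\qquad\delta F=2w(\tau+\theta)-2\nu\chi,\\ \delta\eta=\eta-\theta Y/g+\chi^2T/(2g)+\chi^3\Delta/F,\\ \delta\Delta=\Lambda\,\delta\eta-3nY\delta n+4q\,\delta\tau+24qk+\delta(nT).\end{gathered}\tag{25}$$

On $\Delta=0$, the first two terms of $\delta\Delta$ together exceed $-4\theta\Lambda Y/g>-8q\theta\omega/g$. The third exceeds $4q\theta$. Finally, $\delta(nT)\ge nT(2-3\tau)-6k\,nz$, and $6k\,nz\le12qk$. Therefore
$$\delta\Delta>\frac{q\theta}{g}\left[4g-8\omega+(3-\lambda_3)(2-3\tau)\right]\ge\frac{q\theta}{g}\left(2+8\lambda_6-2\lambda_3+11\tau\right)>0.$$
Hence $\dot\Delta\to+\infty$ as such a point is approached from $\Delta>0$.

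**(d) If $w=1$ and $\Delta>0$, then $\dot w<0$.** Here $n=z$, so $2r\dot w=z(\dot x-\lambda_1)$. With $H=\eta+2\tau+\lambda_3$,
$$\Delta(\lambda_1-\dot x)=2q\left[\lambda_1(\eta+2\tau+\lambda_6)+\lambda_2(\eta+2\tau)+2\tau\eta+\tau^2\right]-\tfrac12z^2(1+\lambda_1)H.$$
The bracket is at least $(\lambda_1+\tau/2)H$. By (24), the right side exceeds $qH[2\lambda_1+\tau-(1+\lambda_1)\tau/g]>0$.

We can now continue the solution. Suppose it stays in $\Omega$ on a finite interval $[s_0,s_*)$, with $s_0>0$. Then $r$ and $x$ are bounded and $J$ decreases.

The quantity $b$ is also bounded. Where $N$ is small, $(w,x)$ is near $(1,0)$ and this follows from (18). Elsewhere it follows from $bN\le rJ$. Thus $a$ is bounded and $J$ stays away from zero. Since $J\to0$ as $N\to0$, so does $N$. Then $E\ge\lambda N$ keeps $F=E/b$, and hence $w$, away from zero.

The solution therefore lies in a compact set on which (21) and (22) are analytic. At $x=0$ we have $\mathcal R-\Delta=\frac32f^2>0$. So $\dot x>0$ for small $x$, and $x$ stays away from zero. Next, (c) keeps $\Delta$ away from zero, and then (d) keeps $w$ away from one. The solution remains in a compact subset of $\Omega$ and extends past $s_*$.

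It thus exists for all $s>0$. Appendix B shows that it is asymptotically flat, which completes the classification.

### 4.4 A monotonic mass

Write $U=1+w^2-\varrho$ and $V=2rv$, where
$$\varrho=\lambda_1\nu+\tfrac23\nu\tau,\qquad v=w-d,\qquad d=\chi(f/2+\nu/6).$$

In $\Omega$ we have $v>0$. Indeed, if $\nu\le3w^2$, then $\chi<2w$ and $2v\ge2w-\chi>0$. Otherwise $2v=F+\frac23\chi(\nu-3w^2)>0$.

Now replace $w$ by $v$ in the Misner-Sharp mass [16]. The equation $\dot V=U$ gives
$$\mathfrak m=\frac r2(1-v^2),\qquad2\dot{\mathfrak m}=v\varrho+d\,(1-wv)>0.\tag{26}$$
Since $\mathfrak m$ runs from $r_h/2$ to $M$, every black hole obeys the Penrose inequality $M>r_h/2$.

As a check, integrating (26) perturbatively about Schwarzschild, with $m=r_h/2$, gives
$$M=m+\frac{49\alpha^2}{40m^3}+\frac{18107\sigma\alpha^3}{73920m^7}+\dots,$$
in agreement with [6].

## 5. Analytic results

### 5.1 Charge and mass

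The following estimates, proved in Appendix B, hold for **every** black hole of model (3):
$$Q\asymp\frac\alpha{r_h},\qquad\left|\frac{Qr_h}{4\alpha}-1\right|\le C\frac{r_*^2}{r_h^2},\tag{27}$$
$$\boxed{\ \left|M-\frac{2\alpha}Q-\mathcal E(Q)\right|\le C\,\frac{r_*^2}{r_h}\,\ln\!\left(2+\frac{\mathcal E(Q)}{r_h}\right).\ }\tag{28}$$
They remain valid as $r_h\to r_*$, where the horizon curvature diverges.

Combining them with $M>r_h/2$ gives $M\asymp r_h+\mathcal E(\alpha/r_h)$. By (12),
$$\frac{M}{r_h}\asymp1+\min\left\{\left(\frac{\ell_\sigma}{r_h}\right)^{8/3},\left(\frac{\ell_\kappa}{r_h}\right)^{5/2}\right\},\qquad\ell_\sigma=\frac{\alpha^{5/8}}{|\sigma|^{1/8}},\quad\ell_\kappa=\frac{\alpha^{3/5}}{|\kappa|^{1/10}}.\tag{29}$$
Let $\ell=\min(\ell_\sigma,\ell_\kappa)$, and let $M_{\min}$ be the infimum of the mass over all black holes. Throughout the parameter range,
$$M_{\min}\asymp\max(r_*,\ell).\tag{30}$$

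When $r_*/\ell$ is small we can be sharp. Let $Q_0\asymp\alpha/\ell$ minimise $2\alpha/Q+\mathcal E(Q)$, and call the minimum $M_0\asymp\ell$. By (29), any black hole with $M\le2M_0$ has $r_h\asymp\ell$. Eq. (28) then gives $M\ge M_0-Cr_*^2/\ell$.

Conversely, the black hole with $r_h=4\alpha/Q_0$ exists. By (27) it has $Q=Q_0[1+O(r_*^2/\ell^2)]$, so its mass is at most $M_0+Cr_*^2/\ell$. Therefore
$$M_{\min}=\left[1+O(r_*^2/\ell^2)\right]\min_{Q>0}\left[\frac{2\alpha}Q+\mathcal E(Q)\right].\tag{31}$$
Since $M$ is continuous in $r_h$ (Appendix B), the minimum is attained at $r_h\asymp\ell\gg r_*$. The lightest black hole is thus a regular solution, far from the end of the family.

### 5.2 The $\sigma$ term

Let $\kappa=0$, so that $r_*^2/\ell^2\asymp\lambda^{1/4}$. With $P=(\ell/r_h)^{8/3}$, the relative error in (28) is at most
$$C\lambda^{1/4}\,\frac{P^{3/4}\ln(2+P)}{1+P}\le C\lambda^{1/4}.$$
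As $|\sigma|/\alpha\to\infty$, the entire family therefore obeys
$$M=\left(\frac{2\alpha}Q+c_\sigma\frac{Q^{5/3}}{|\sigma|^{1/3}}\right)\left[1+O(\lambda^{1/4})\right].\tag{32}$$
Extremising, and with the same relative error,
$$M_{\min}\simeq\frac{16}5\left(\frac{5c_\sigma}6\right)^{3/8}\frac{\alpha^{5/8}}{|\sigma|^{1/8}}\simeq2.16\,\frac{\alpha^{5/8}}{|\sigma|^{1/8}},\tag{33}$$
$$\sup\frac QM\simeq\frac18\left(\frac6{c_\sigma}\right)^{3/4}\left(\frac{|\sigma|}\alpha\right)^{1/4}\simeq0.917\left(\frac{|\sigma|}\alpha\right)^{1/4}.\tag{34}$$
In this limit the lightest black hole has $r_h=\frac54M_{\min}$, and the hair carries $3/8$ of its mass.

Horizons with $r_*<r_h\ll\ell$ form a second branch, on which the charge *grows* with the mass:
$$Q\simeq(M/c_\sigma)^{3/5}|\sigma|^{1/5}.$$
As $r_h\to r_*$ this branch reaches
$$M\asymp\sqrt\alpha\,(|\sigma|/\alpha)^{1/12},\qquad Q/M\asymp(|\sigma|/\alpha)^{1/6}.\tag{35}$$
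By continuity, every mass between $M_{\min}$ and a fixed multiple of (35) belongs to at least two black holes.

### 5.3 The $\kappa$ term

Although $\kappa$ is absent from the horizon condition, it can control the minimum mass. When $r_*\ll\ell_\kappa\ll\ell_\sigma$, eqs. (11) and (31) give
$$M_{\min}\simeq\frac{10}3\left(\frac{3c_\kappa}4\right)^{2/5}\frac{\alpha^{3/5}}{|\kappa|^{1/10}}\simeq2.45\,\frac{\alpha^{3/5}}{|\kappa|^{1/10}}.\tag{36}$$
For $|\kappa|\le|\sigma|$, on the other hand, $\ell_\kappa/\ell_\sigma\ge(|\sigma|/\alpha)^{1/40}$, and the leading term in (33) is unchanged.

Finally, let $\kappa\to-\infty$ at fixed $\alpha,\sigma,r_h$. Eq. (19) and the bound on $J$ in Appendix B force $x\to0$ pointwise. The same appendix gives $\dot{\mathfrak m}\le Cx$ (for $r_h=1$), with an integrable majorant independent of $\kappa$. Thus $M\to r_h/2$ and $M_{\min}\to r_*/2$. The Penrose bound is therefore optimal.

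### 5.4 Comparison with earlier results

The discriminant alone allows every horizon radius once $|\sigma|>8\alpha$, and this is the bound on $\alpha$ obtained in [8]. The actual requirement is $\alpha<(|\sigma|r_h^4/384)^{1/3}$. For $\kappa=0$ and strong screening, a black hole of ADM mass $M$ requires further that $\alpha\lesssim(M/2.16)^{8/5}|\sigma|^{1/5}$.

The self-energy matters at the scales considered there. With unit dimensionless coefficients, the last benchmark in Table I of [8] has $\alpha=10^4r_0^2$ and $|\sigma|=10^{20}r_0^2$, where $r_0$ is the reference horizon radius. The leading terms above give $M_{\min}\simeq2.2\,r_0$. A black hole with $r_h=r_0$ has $M\simeq4.7\,r_0$, rather than $r_0/2$.

Eq. (32) also suggests an explanation for the turning points found numerically at moderate negative $\sigma$ in [6].

## 6. Conclusions

We have classified the static, spherically symmetric black holes of model (3), and shown that a minimum size persists in all theories of the form (2).

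Two conclusions concern a strong cubic interaction. (i) The minimum size and the minimum mass have different origins. Horizon regularity sets the first, whereas the self-energy of the hair sets the second, and their ratio can be arbitrarily large. (ii) Departures from $Q=2\alpha/M$ are not confined to masses near the minimum. By (35), both $M/\sqrt\alpha$ and $Q/M$ can be made arbitrarily large at once.

Outside model (3) we have proved only the necessary condition (16). We have not optimised the constants $C$, or studied the stability and hyperbolicity of time-dependent perturbations. The second branch may well be unstable. Finally, the self-energy resides near the screening radius, so orbits far inside that radius do not measure the ADM mass. Observational bounds must take this into account.

## Appendix A. Equations of motion

The eigenvalues of $\phi^\mu{}_\nu$ are $(\dot ap/a,\ \dot p,\ wp/r,\ wp/r)$, and
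$$ar^2R=2a(1+w^2)+4r\dot aw-2\frac{d^2}{ds^2}(ar^2),\qquad ar^2G_{ss}=a(w^2-1)+2r\dot aw.$$
Let $H_i=\int_0^pp^2G_{iX}\,dp$. Integrating $ar^2\mathcal L$ by parts gives $L=aU+\dot aV$ with
$$\begin{aligned}U&=r^2G_2+2rwH_3+2G_4+2w^2(G_4+p^2G_{4X}),\\ V&=r^2H_3+4rw(G_4+p^2G_{4X})+H_5-w^2p^3G_{5X}.\end{aligned}$$
Restoring a radial lapse and varying it yields the constraint in (6).

In model (3), set $Z=bw-\nu$. The constraint is equivalent to $2Z=nY-T$, and $\dot V=U$ is the first equation in (20). The equation $\dot\Pi=L_r$ and the derivative of the current are
$$g\,\frac{r^2\ddot a}a=-Yr\dot w-(1+\dot x)Z-gS,$$
$$N\frac{r^2\ddot a}a-2Zr\dot w+2q\left[\lambda_2(\eta+2\tau)+\lambda_6\dot x+(\eta+2\tau)(\dot x+2\tau)-3\tau^2\right]=0.$$
After eliminating $\ddot a$, $\dot w$ and $Z$, the first two terms of the last equation become
$$-(1+\dot x)\left(\tfrac32n^2Y-nT\right)+nS(\eta-\tau)-\tfrac12ST.$$
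This gives (20)–(22).

## Appendix B. Uniform estimates

We consider the global solution of Sec. 4.3 in units $r_h=1$, and put $\varepsilon=r_*^2<1$. From (18), (19) and fact (a),
$$xJ\ge\eta N+2\varrho,\qquad E\le f+xJ,\qquad2gbw=f+xJ-\lambda_1\nu,\tag{B1}$$
$$b>\frac f{6w},\qquad b+2w>\frac16.\tag{B2}$$
The momentum $\Pi=a(2bg+2w-\frac23\nu\chi)$ starts at $\Pi(0)=2\kappa_h$. By (6) and (B1),
$$w\Pi=aU+\kappa_hx,\qquad\dot\Pi=2\dot aw-\vartheta\kappa_h\chi,\quad0\le\vartheta\le1.\tag{B3}$$

**Near the horizon.** For $s\le\frac14$ we have $r\le\frac54$ and $\Pi\ge\frac32\kappa_h$. Hence $J(\frac32w-x)\le U\le2$.

- If $x\le w$, then $J\le4/w\le4(1+6b)$.
- If $x>w$, then $\nu<6w/\chi<6r$ and $2\lambda_2q\chi\le2bF/\chi<12br$.

In either case $J\le C(1+b)$, using (19) in the second. Therefore
$$\frac{d}{ds}J^{-1}=\frac{b}{rJ}\ge C^{-1}-J^{-1}.$$
Integrating, and recalling that $J$ decreases, we get $J\le C/\min(s,1)$ everywhere.

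Eq. (19) also gives $\nu(b+2w)\le rJ$. We combine this with (B2), using $J\le C(1+b)$ for $s\le\frac14$ and $J\le C$ afterwards. The result is
$$\nu\le Cr,\qquad x\le C\varepsilon r^{-1/2},\qquad 2d\le\chi N\le Cx.\tag{B4}$$
Since $\dot V\le2$, we have $v\le\min(s,1)$. Thus $vJ\le C$, and (26) with (B1) gives
$$0<\dot{\mathfrak m}\le Cx.\tag{B5}$$

**Asymptotic flatness.** The Brown-York-type quantity [17] $W=2r(1-v)$ lies in $(0,2r)$ and obeys $\dot W=\varrho-(1-w)^2$. For $s\ge\frac14$ we have $\varrho\le Cx$, while (a) gives $x^3<8w$. So there is a numerical constant $w_0>0$ such that $\dot W\le-\frac18$ whenever $w\le w_0$.

Using (B4) where $w>w_0$, we find for all $s\ge\frac14$
$$\dot W\le C\varepsilon wr^{-1/2},\qquad\dot W\le Cw-\tfrac18.$$
Integration gives $W\le C(1+\varepsilon r^{1/2})$ and $s\le Cr$. In particular $r\to\infty$. With $\psi=r^{-1}+\varepsilon r^{-1/2}$,
$$f\le2(1-v)\le C\psi,\qquad\int_0^\infty\chi\,ds\le C\varepsilon.\tag{B6}$$

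Choose a numerical constant $r_1\ge2$ beyond which $v,F\ge\frac12$. There $b\le2(f+xJ)\le C\psi$, so $\ln a$ converges. Normalising $a(\infty)=1$ gives $0<-\ln a\le C\psi$ for $r\ge r_1$.

At fixed couplings, (19) implies $x\le r^2J/(2\lambda q)=O(r^{-2})$. Then (B5) yields $\mathfrak m=M+O(r^{-1})$. It follows that $w^2=1-2M/r+O(r^{-2})$ and $b=M/r+O(r^{-2})$, as required. This tail bound is independent of $\kappa$ and locally uniform in $r_h$. Continuous dependence on $r_h$ therefore extends to $M$.

**The charge.** At $r=r_1$, monotonicity of $\mathfrak m$ gives $1/r_1\le1-v^2\le4N$. Also $rJ\ge f^2/6+\nu$ there. Thus $J(r_1)\asymp1$, and $\kappa_h=aJ\asymp1$.

Eqs. (B1), (B3) and $\dot V=U$ give
$$\frac d{ds}(\Pi-av)=\frac ar\left[\frac{xJ-\lambda_1\nu-\tau f}{2g}+(b-w)d+\frac\varrho2\right]-\vartheta\kappa_h\chi.$$
Since $bd\le\eta N/2$, each term in the bracket is bounded by $C(xJ+x)$. The right side is therefore $O(\chi)$. The quantity $\Pi-av$ runs from $2\kappa_h$ to $1$, so (B6) gives $|2\kappa_h-1|\le C\varepsilon$. With (8), this proves (27).

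**The mass.** The current (19) can be written as
$$\frac Qa=\frac{8\alpha bf}r+r^2|p|+|\sigma|r(2w+b)p^2+|\kappa|r^2|p|^3.$$
For $r\ge r_1$, the field $|p|$ thus solves (9) with $Q$ replaced by $Q[1+O(\psi)]$. The logarithmic derivative of the left side of (9) in $y$ lies between 1 and 3. After enlarging $r_1$, we obtain $|p|=y[1+O(\psi)]$.

Put $x_0=8\alpha y$. Eq. (9) gives $x_0\le C\varepsilon r^{-1/2}$ for all $r>0$, and $e_0\asymp x_0$ because $\kappa_h\asymp1$. Substituting in (26), and using (B4) and (B6),
$$2\frac{d\mathfrak m}{dr}=e_0+O(\psi x_0),\qquad r\ge r_1.$$
The inner region contributes little: $\mathfrak m(r_1)=\frac12+O(\varepsilon)$ by (B5), and $\int_0^{r_1}e_0\,dr=O(\varepsilon)$.

For any $r_2\ge r_1$, we split the error integral at $r_2$ and use $\int_0^\infty x_0\,dr\le C\mathcal E$:
$$\int_{r_1}^\infty\psi x_0\,dr\le C\left(\varepsilon+\varepsilon^2\ln r_2+\varepsilon r_2^{-1/2}\mathcal E\right).$$
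Taking $r_2=r_1(2+\mathcal E)^2$ gives $M=\frac12+\mathcal E+O(\varepsilon\ln(2+\mathcal E))$. Finally, $2\alpha/Q=1/(4\kappa_h)=\frac12+O(\varepsilon)$. Restoring $r_h$ proves (28).
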